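\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{geometry,amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
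\newcommand{\cris}{\mathrm{cris}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spa}{Spa}

\begin{document}
\title[The universal semi-stable family]{A short construction of the universal family of semi-stable $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartl and Hellmann proved that the families of semi-stable Galois representations of a $p$-adic field with given Hodge polygon are parametrized by an open substack of the stack of filtered $(\phi,N)$-modules. We give a short proof. It rests on the fact that a Breuil-Kisin module together with a period matrix extends from a closed subspace to a tube around it. From $p$-adic Hodge theory we use only the basic properties of Fontaine's rings.
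\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a finite extension of $\Q_p$. A semi-stable representation of its absolute Galois group $\sG_K$ is determined by its filtered $(\phi,N)$-module, and these modules are easy to put into families. Those of rank $d$ and Hodge polygon $\mu$ form a stack $\sD^{\ad}_{\phi,N,\mu}$ on adic spaces locally of finite type over the reflex field $E_\mu$. Building on work of Kisin \cite{Ki06}, Pappas and Rapoport \cite{PR} and Hellmann \cite{He13}, Hartl and Hellmann showed that the families which come from Galois representations form an open substack \cite[Theorem 8.15]{HH}. The purpose of this article is to give an elementary proof of their theorem.

\medskip\noindent
{\bfseries Theorem~\ref{ThmMain}.}
{\itshape There exist an open substack $\sD^{\ad,\adm}_{\phi,N,\mu}\subset\sD^{\ad}_{\phi,N,\mu}$ and a semi-stable family $\CE^{\rm univ}$ of $\sG_K$-representations on it whose filtered $(\phi,N)$-module is the universal one. Every semi-stable family with constant Hodge polygon $\mu$ on an adic space $X$ locally of finite type over $E_\mu$ is the pullback of $\CE^{\rm univ}$ along a unique morphism $X\to\sD^{\ad,\adm}_{\phi,N,\mu}$.}

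\medskip

The space $X$ need not be reduced. Semi-stability is meant in the sense of \cite{HH}, so it includes the local existence of an integral Breuil-Kisin module. We recall it in Definition~\ref{DefSst}, with one necessary correction which is explained in Remark~\ref{RemDef}.

The proof in \cite{HH} first shows that the \'etale locus of a family of $\phi$-modules on the open unit disc is open, and produces integral models there by formal blow-ups. Results of \cite{He13} then give a smaller open subspace carrying representations of a subgroup $\sG_{K_\infty}$. Finally the action is extended to $\sG_K$ by applying \cite{Ki06} at all classical points. This last step needs the reducedness of the moduli space, which is a theorem of its own \cite[Theorem 3.2]{HH}. There are two other approaches to statements of this kind. One starts from families of Galois representations and cuts out the semi-stable locus \cite{Ki08,BC,Bel,WE}. The other passes through $(\phi,\Gamma)$-modules over the Robba ring or bundles on the Fargues-Fontaine curve; see \cite{KL,He16}, \cite[\S\,5]{EGH} and \cite{Mi1}. They depend on Kisin's classification or on the overconvergence of families of Galois representations.

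We use none of these results. Call a basis of Kisin's bundle on the closed disc $|u|\le|\pi|$ a \emph{frame} if its Frobenius matrix $F$ is integral of finite height and the equation $\phi(P)=PF$ has an invertible solution. Two short successive approximations prove the following.

\medskip\noindent
{\bfseries Theorem~\ref{ThmTube}} (informally){\bfseries .}
{\itshape If a family of filtered $(\phi,N)$-modules has a frame on a closed subspace, then it has one on a tube around this subspace.}

\medskip

Now suppose that a family on $X$ has a frame after pullback along some morphism of affinoids $Y\to X$. Embed $Y$ into a polydisc over $X$. Then there is a frame on a tube around $Y$, and this tube is smooth over $X$. So its image is an open neighborhood of the image of $Y$ over which frames exist locally. This one step treats the integral model, the nilpotent elements and the non-classical points together. Moreover a frame gives an explicit basis of Fontaine's module $V_\st(D)$, on which $\sG_K$ acts by definition. Hence no action has to be extended.

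Several ingredients are borrowed. The bundle on the disc is due to Kisin \cite{Ki06}, after Berger \cite{Ber}, and its description by a Hodge-Pink lattice is that of \cite{GL,HH}. Lemma~\ref{LemWitt} adds coefficients to arguments of Fontaine \cite{Fo90}, and the element $\Ft$ is taken from Liu \cite{Liu}. Lemma~\ref{LemDescent} is a variant of the iterations which make Frobenius matrices integral in the work of Caruso and Liu \cite{CL}, Genestier and Lafforgue \cite{GL}, and Bergdall and Levin \cite{BL}. Approximation is also the source of openness in \cite{KL,He13}. Tubes are used to reach non-classical points in Mikami's recent work on the analytic Emerton-Gee stack \cite{Mi2}.

\bigskip\noindent
{\bf Notations:} We write $K_0\subset K$ for the maximal unramified subfield, $W$ for its ring of integers and $e=[K:K_0]$. Let $E\in W[u]$ be the Eisenstein polynomial of a uniformizer $\pi$. Let $R$ be the tilt of $\mathcal{O}_{\mathbb{C}_p}$, let $\pi^\flat\in R$ be a system of $p$-power roots of $\pi$, and let $K_\infty$ be the extension of $K$ they generate. We identify $u$ with $[\pi^\flat]\in W(R)$, so that $\phi(u)=u^p$, and we put
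\[
\lambda=\prod_{n\ge0}\phi^n\bigl(E/E(0)\bigr),\qquad y=u^e/p,\qquad z=\log(u/\pi).
\]
All spaces are adic spaces locally of finite type over $\Q_p$, and $\Spa A$ means $\Spa(A,A^\circ)$. We use that smooth morphisms are open \cite[Proposition 1.7.8]{Hu}, so that a jointly surjective family of smooth morphisms is an fpqc-covering. We also use that vector bundles and their morphisms satisfy fpqc-descent \cite{BG}, \cite[Theorem 4.2.8]{Con}.

\section{Period rings with coefficients}

Let $A$ be an affinoid $\Q_p$-algebra. A \emph{model} of $A$ is a $\Z_p$-subalgebra $A_0$, topologically of finite type, with $A_0[1/p]=A$. Any two models are commensurable and lie in a third. If $A$ is reduced, then $A^\circ$ is a model \cite[\S\,6.4.1]{BGR}. We define
\begin{align*}
\FS_{A_0}&=A_0\hot W[\![u]\!], & S_{A_0}&=A_0\hot W[u,y]^\wedge, & B^+_{\cris,A}&=(A_0\hot A_\cris)[1/p],\\
\WW^+_{A_0}&=A_0\hot W(R), & \WW_{A_0}&=A_0\hot W(\Frac R), & B^+_{\dR,A}&=\varprojlim\nolimits_n A\hot(B^+_\dR/t^n).
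\end{align*}
Here $W[\![u]\!]$ and the Witt rings carry the weak topology, while $A_\cris$ and the $p$-adic completion $W[u,y]^\wedge$ carry the $p$-adic one. Thus $\WW_{A_0}$ is the $p$-adic completion of $\WW^+_{A_0}[1/u]$. The index $A$ in place of $A_0$ means that $p$ is inverted. Then $S_A$ is the ring of functions on the disc $|u|\le|\pi|$ over $A\otimes K_0$, and $\phi(E)$ and $\phi(\lambda)$ are units in it. We write $\sO_A$ for the ring of functions on the open unit disc over $A\otimes K_0$. As $u^{ep}\in pA_\cris$, both $\sO_A$ and $\WW^+_A$ map to $B^+_{\cris,A}$.

Put $B^+_{\st,A}=B^+_{\cris,A}[\ell]$, with $\phi(\ell)=p\ell$, $N=d/d\ell$ and $g(\ell)=\ell+c(g)t$, where $c\colon\sG_K\to\Z_p$ is the Kummer cocycle of $\pi^\flat$. This ring maps to $B^+_{\dR,A}$ by sending $\ell$ to the uniformizer $z$ of $B^+_\dR$. Inverting $t$ gives $B_{\st,A}$ and $B_{\dR,A}$.

As a $\Z_p$-module, $A_0$ is the completion of a free module. After choosing a basis, $A_0\hot\Lambda$ becomes the module of null sequences in $\Lambda$, with $\phi$ and $\sG_K$ acting termwise. So the following facts, which for $A=\Q_p$ are due to Fontaine \cite{Fo94}, hold for all $A$. The action of $\sG_K$ on $B^+_{\cris,A}$ is continuous, the maps $\WW^+_A\to B^+_{\st,A}\to B_{\st,A}\to B_{\dR,A}$ are injective, and
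\begin{equation}\label{EqInv}
B_{\st,A}^{\sG_K}=A\otimes K_0,\qquad B_{\st,A}^{\phi=1,N=0}\cap B^+_{\dR,A}=A .
\end{equation}

\begin{lemma}\label{LemDiv}
Write $\FS=\FS_{A_0}\subset S=S_{A_0}$ and let $h\ge0$.
\begin{enumerate}
\item[(a)] For $n>2h$ we have $p^nS\subset p^{n-2h}\FS+p^{n-h}y^{h+1}E^hS$.
\item[(b)] There is a $\Q_p$-linear map $q\colon S_A\to S_A$ with $q(E^hs)=s$, $q(\FS)\subset\FS$ and $q(S)\subset p^{-h}S$. In particular $\FS[1/E]\cap S_A=\FS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a product of $k$ factors, each equal to $E$ or $u^e$. Then $g=u^{ek}$ in $\FS/p$, and $p^{-k}g$ is monic of degree $k$ in $y$ in $S/p=(A_0\otimes W/p)[u,y]/(u^e)$. By $p$-adic completeness there is a unique division by $g$ in $\FS$, and by $p^{-k}g$ in $S$, with remainder a polynomial in $u$ of degree $<ek$. Such polynomials in $S$ lie in $p^{1-k}\FS$, so $p^kS\subset p\FS+gS$. For $g=u^{e(h+1)}E^h$ this gives (a). For (b) let $q$ be the quotient in the division by $E^h$.
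\end{proof}

\begin{lemma}\label{LemWitt}
\begin{enumerate}
\item[(a)] For $H\in1+p\Mat_d(\WW_{A_0})$ there is a $P\in\GL_d(\WW_{A_0})$ with $\phi(P)=PH$.
\item[(b)] Let $F\in\Mat_d(\WW^+_{A_0})$ and $P\in\Mat_d(\WW_{A_0})$. If $\phi(P)-PF$ or $\phi(P)-FP$ has entries in $\WW^+_{A_0}$, then so has $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both rings are $p$-adically complete and $p$-torsion free. The ring $\WW_{A_0}/p$ consists of the null sequences in $\Frac R$, and $\WW^+_{A_0}/p$ is its unit ball for the maximum norm.

(a) The equation $x^p-x=b$ has a root in $\Frac R$, and one with $|x|=|b|$ if $|b|<1$. So $\phi-1$ is surjective on $\WW_{A_0}/p$. If $H=1+p^kZ$, choose $T$ with $\phi(T)-T\equiv Z\bmod p$. Then $(1+p^kT)H\phi(1+p^kT)^{-1}\equiv1\bmod p^{k+1}$. Repeat this and let $P$ be the product of the successive factors.

(b) The reduction of $P$ modulo $p$ satisfies $|P|^p\le\max(|P|,1)$, so $|P|\le1$. Hence $P=P_0+pP_1$ with $P_0\in\Mat_d(\WW^+_{A_0})$. Since $\WW^+_{A_0}\cap p\WW_{A_0}=p\WW^+_{A_0}$, the hypothesis holds for $P_1$ and we can repeat the argument.
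\end{proof}

Choose $x\in R$ such that $x^{p-1}$ is the reduction of $pE/E(0)\in W[u]$. Apply (a) to $H=[x]^{1-p}pE/E(0)$ and put $\Ft=[x]P$. This is a unit of $W(\Frac R)$ with
\[
\phi(\Ft)=\tfrac{pE}{E(0)}\,\Ft ,
\]
and it lies in $W(R)$ by (b). We have $\phi(\lambda\Ft)=p\lambda\Ft$, and $\lambda$ is a uniformizer of $B^+_\dR$. So $\lambda\Ft\in\Q_p^\times t$ by \eqref{EqInv}. It follows that $\lambda$ and $\Ft$ are units in $B_\st$ and that $\Ft$ is a unit in $B^+_\dR$.

\section{Families of semi-stable representations}

A \emph{filtered $(\phi,N)$-module} over $A$ is a projective $A\otimes K_0$-module $D$ of rank $d$ with a bijective semi-linear map $\phi$, a linear map $N$ with $N\phi=p\phi N$, and a finite decreasing filtration $\CF^\bullet$ of $D_K=D\otimes_{K_0}K$ by $A\otimes K$-direct summands. The operator $N$ is nilpotent, as it is conjugate to $p^{[K_0:\Q_p]}N$. We call $D$ \emph{effective} if $\CF^0D_K=D_K$. The twist $D(-1)$ is obtained by multiplying $\phi$ by $p$ and raising the jumps of the filtration by one.

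The $E$-adic completion of $\sO_A$ is $(A\otimes K)[\![z]\!]$. For effective $D$ consider the lattice
\[
\Fq=\exp(zN)\sum\nolimits_i z^{-i}\CF^iD_K[\![z]\!]\;\subset\;D_K(\!(z)\!).
\]
Let $\CM(D)\subset D\otimes\sO_A[1/\lambda]$ be the sheaf on the open unit disc which agrees with $D\otimes\sO_A$ where $\lambda\ne0$, and whose completion along $\phi^n(E)=0$ is spanned by $\phi^n(\Fq)$ for all $n\ge0$. This is the construction of \cite[\S\,1.2]{Ki06} and \cite[\S\,4]{HH}. We use the same symbol for its global sections. Applying $\exp(-\ell N)$ to the factor $D$ gives a $\phi$-equivariant isomorphism
\begin{equation}\label{EqExp}
\CM(D)\otimes_{\sO_A}B_{\st,A}\;\cong\;D\otimes_{A\otimes K_0}B_{\st,A},
\end{equation}
through which $N$ and $\sG_K$ act on the left hand side. The image of $\CM(D)$ is killed by $N$ and fixed by $\sG_{K_\infty}$. Since $\ell$ maps to $z$, its span over $B^+_{\dR,A}$ is
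\[
\Fil^0:=\sum\nolimits_i\CF^iD_K\otimes t^{-i}B^+_{\dR,A}\;\subset\;D_K\otimes_{A\otimes K}B_{\dR,A}.
\]

A \emph{family of $\sG_K$-representations} on $X$ is a vector bundle with a continuous linear action of $\sG_K$. A \emph{Breuil-Kisin module} over $A_0$ is a finite free $\FS_{A_0}$-module with a semi-linear endomorphism whose matrix is invertible over $\FS_{A_0}[1/E]$.

\begin{definition}[{\cite[Definition 8.2]{HH}}]\label{DefSst}
A family $\CE$ on $X$ is \emph{semi-stable with negative Hodge-Tate weights} if on the members $\Spa A$ of some fpqc-covering there exist
\begin{enumerate}
\item[(a)] an effective $D$ and a linear map $\iota\colon\CM(D)\otimes B^+_{\st,A}\to\CE\otimes B^+_{\st,A}$ which is bijective after inverting $\Ft$ and $(\phi,N,\sG_K)$-equivariant for the actions given by \eqref{EqExp};
\item[(b)] a Breuil-Kisin module $\mathfrak{M}$ over $A_\red^\circ$ with $\mathfrak{M}\otimes\sO_{A_\red}=\CM(D\otimes_AA_\red)$ as $\phi$-modules, such that $\iota$ is induced over $A_\red$ by a $(\phi,\sG_{K_\infty})$-equivariant map $\mathfrak{M}\otimes\WW^+_{A_\red}\to\CE\otimes\WW^+_{A_\red}$ which is bijective after inverting $\Ft$.
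\end{enumerate}
It is \emph{semi-stable} if this holds for some Tate twist of $\CE$.
\end{definition}

\begin{remark}\label{RemDef}
Our wording differs from that of \cite{HH} in three places.

\smallskip\noindent
(1) There the two maps are written as isomorphisms, without inverting $\Ft$. This cannot be intended. The matrix $P$ of the map in (b) would be invertible, hence so would be the Frobenius matrix $P^{-1}\phi(P)$ of $\mathfrak{M}$. Reducing modulo $E$ would give $\CF^1D_K=0$. In that case our maps are indeed isomorphisms (take $h=0$ in the proof of Proposition~\ref{PropPeriods}).

\smallskip\noindent
(2) In (b) they use the closure of $A_\red^\circ\otimes(\widetilde{\mathbf{A}}\cap W(R))$, where $\widetilde{\mathbf{A}}\subset W(\Frac R)$ is a $p$-adically complete subring with residue field $(W/p)(\!(u)\!)^{\rm sep}$. This field is dense in $\Frac R$, so $\widetilde{\mathbf{A}}+u^nW(R)=W(\Frac R)$ for all $n$. Therefore the closure is $\WW^+_{A^\circ_\red}$.

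\smallskip\noindent
(3) They name the bundle first and then take for $D_\st(\CE)$ the filtered module to which it belongs. A priori their bundle may come from any Hodge-Pink lattice $\Lambda$ in place of $\sum z^{-i}\CF^iD_K[\![z]\!]$, but this gives nothing more. Indeed, by (a) the module $\Lambda\otimes B^+_{\dR,A}$ is $\sG_K$-stable, and $g\in\sG_K$ sends a finite sum $\sum f_iz^i\in\Lambda$ with $f_i\in D_K$ to $\sum(1+c(g)t/z)^if_iz^i$. As $c$ takes infinitely many values, Vandermonde's determinant shows that each $f_iz^i$ lies in $(\Lambda\otimes B^+_{\dR,A})\cap D_K(\!(z)\!)=\Lambda$. So $\Lambda$ is graded, which means that it comes from a filtration.
\end{remark}

We say that $\CE$ and $D$ over $A$ are \emph{associated} if we are given a $(\phi,N,\sG_K)$-equivariant isomorphism $D\otimes B_{\st,A}\cong\CE\otimes B_{\st,A}$ which identifies $\Fil^0$ with $\CE\otimes B^+_{\dR,A}$. This notion is stable under base change and twists. A map $\iota$ as in (a) makes $\CE$ and $D$ associated, because $\Ft$ is a unit in $B_\st$ and in $B^+_\dR$.

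\begin{lemma}\label{LemAss}
If $\CE$ and $D$ are associated, then
\begin{gather*}
\CE=V_\st(D):=(D\otimes B_{\st,A})^{\phi=1,N=0}\cap\Fil^0,\\
D=(\CE\otimes B_{\st,A})^{\sG_K},\qquad \CF^iD_K=D_K\cap(\CE\otimes t^iB^+_{\dR,A}).
\end{gather*}
Hence for two associated pairs there is a bijection $\operatorname{Hom}(\CE_1,\CE_2)=\operatorname{Hom}(D_1,D_2)$, compatible with composition and base change.
\end{lemma}

\begin{proof}
The first two formulas follow from \eqref{EqInv}. For the third, split the filtration and use that $A\otimes K$ injects into $B^+_{\dR,A}/t=A\hot\mathbb{C}_p$.
\end{proof}

In particular descent data on $\CE$ correspond to descent data on $D$. So the local modules $D$ in Definition~\ref{DefSst} descend to $X$, and after twisting back they are independent of all choices. We obtain a \emph{fully faithful} functor $D_\st$ from semi-stable families to filtered $(\phi,N)$-modules on $X$ which commutes with base change. The Hodge polygon of $\CE$ is by definition that of $D_\st(\CE)$.

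\section{Frames and the admissible locus}

Let $D$ be effective and choose $h\ge0$ with $\CF^{h+1}D_K=0$. The sections $M(D)$ of $\CM(D)$ on the disc $|u|\le|\pi|$ are given by the exact sequence
\[
0\longrightarrow M(D)\longrightarrow D\otimes E^{-h}S_A\longrightarrow z^{-h}D_K[\![z]\!]/\Fq\longrightarrow0 .
\]
The last term is isomorphic to $\bigoplus_{i=1}^hD_K/\CF^iD_K$ as an $A$-module. So the sequence splits over $A$, and the finite $S_A$-module $M(D)$ commutes with base change. It contains $D\otimes S_A$. As $\phi(E)$ is a unit, $\phi(M(D))$ spans $D\otimes S_A$. Thus, if $\bfm=(m_1,\dots,m_d)$ is a basis of $M(D)$ and $\phi(\bfm)=\bfm F$, then $F$ and $F^*:=E^hF^{-1}$ lie in $\Mat_d(S_A)$.

\begin{definition}
A basis $\bfm$ of $M(D)$ is a \emph{frame} of $D$ if, for some model $A_0$, we have $F\in\GL_d(\FS_{A_0}[1/E])$ and there is a $P\in\GL_d(\WW_A)$ with $\phi(P)=PF$.
\end{definition}

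For a frame, $F$ and $F^*$ lie in $\Mat_d(\FS_{A_0})$ by Lemma~\ref{LemDiv}(b). Frames are preserved by base change and by enlarging $A_0$. Moreover $\bfm$ is a frame of $D$ if and only if $\lambda^{-1}\bfm$ is a frame of $D(-1)$, because this multiplies $F$ by $pE/E(0)$ and $P$ by $\Ft$.

\begin{theorem}\label{ThmTube}
Let $A_0\to\bar A_0$ be a surjection between models of affinoid algebras $A$ and $\bar A$. Let $D$ be an effective filtered $(\phi,N)$-module over $A$ such that $D\otimes_A\bar A$ has a frame with respect to $\bar A_0$. Then $D$ has a frame on an affinoid open subspace of $\Spa A$ containing $\Spa\bar A$.
\end{theorem}

The proof uses the next lemma, which says that a nearly integral Frobenius matrix can be made integral. We drop the index $A_0$.

\begin{lemma}\label{LemDescent}
Let $n>3h$. Assume that $F,F^*\in\Mat_d(S)$ and $F_0,F_0^*\in\Mat_d(\FS)$ satisfy
\[
F^*F=E^h,\qquad F\equiv F_0\bmod p^nS,\qquad F_0F_0^*\equiv E^h\bmod p^n\FS .
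\]
Then there is a $G\in\GL_d(S)$ such that $F'=GF\phi(G)^{-1}$ and $E^hF'^{-1}$ lie in $\Mat_d(\FS)$, and $F'\equiv F_0\bmod p^{n-2h}\FS$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LemDiv}(a) we can write $F=F_1+p^{n-h}y^{h+1}E^hZ$ with $Z\in\Mat_d(S)$ and $F_1\in F_0+p^{n-2h}\Mat_d(\FS)$. Put
\[
G_0=1-p^{n-h}y^{h+1}ZF^*,
\]
so that $G_0F=F_1$. Since $\phi(y)=p^{p-1}y^p\in pS$, we have $\phi(G_0)\equiv1\bmod p^{n+1}S$. Hence
\[
G_0F\phi(G_0)^{-1}\equiv F_1\bmod p^{n+1}S .
\]
Repeat this step with $G_0F\phi(G_0)^{-1}$, $\phi(G_0)F^*G_0^{-1}$, $F_1$, $n+1$ in place of $F$, $F^*$, $F_0$, $n$. We obtain matrices $G_i\equiv1\bmod p^{n+i-h}S$ and $F_{i+1}\equiv F_i\bmod p^{n+i-2h}\FS$. For $G=\lim G_i\cdots G_0$ we get $F'=\lim F_i\in F_0+p^{n-2h}\Mat_d(\FS)$.

It remains to treat $T=E^hF'^{-1}\in\Mat_d(S)$. As $n-2h>h$, we have $F'F_0^*=E^h+p^{h+1}H$ with $H\in\Mat_d(\FS)$. Multiply by $T$ on the left and apply the map $q$ of Lemma~\ref{LemDiv}(b). This gives $F_0^*=T+L(T)$, where $L(U)=p^{h+1}q(UH)$. The operator $L$ maps $\Mat_d(S)$ into $p\Mat_d(S)$ and $\Mat_d(\FS)$ into $p\Mat_d(\FS)$. Therefore $T=\sum_{i\ge0}(-L)^i(F_0^*)$ lies in $\Mat_d(\FS)$.
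\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTube}]
1. Let $I=(f_1,\dots,f_r)$ be the kernel of $A_0\to\bar A_0$. By \emph{shrinking} we mean replacing $\Spa A$ by a tube $\{|f_i|\le|p|^k\text{ for all }i\}$, and $A_0$ by the model $A_0'$ topologically generated over $A_0$ by the $f_i/p^k$. This preserves the hypotheses. As $\Z_p$-modules $A_0\cong I\oplus\bar A_0$, and the map $I\to A_0'$ is divisible by $p^k$. Applying $\hot$ we find for each of the rings $\FS$, $S$ and $\WW$:
\begin{itemize}
\item every element over $\bar A_0$ lifts to $A_0$;
\item an element over $A$ which vanishes over $\bar A$ becomes integral and divisible by any prescribed power of $p$ after shrinking.
\end{itemize}

\smallskip\noindent
2. Let $\bar\bfm$ be the given frame, with matrices $\bar F,\bar F^*,\bar P$. Lift it to a $d$-tuple $\bfm$ in $M(D)$. By Nakayama's lemma the quotient of $M(D)$ by the span of $\bfm$ is killed by an element of $1+IS_A$. After shrinking, this element is a unit. Then $\bfm$ generates $M(D)$. It is a basis, because $M(D)[1/E]$ is projective of rank $d$. Its matrices $F,F^*\in\Mat_d(S_A)$ lift $\bar F,\bar F^*$.

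\smallskip\noindent
3. Lift $\bar F,\bar F^*$ also to $F_0,F_0^*\in\Mat_d(\FS)$, and lift $\bar P,\bar P^{-1}$ to $P_0,Q_0\in p^{-a}\Mat_d(\WW)$ for some $a\ge0$. Fix $n>3h+2a$. The congruences
\begin{gather*}
F\equiv F_0,\quad F^*\equiv F_0^*\pmod{p^nS},\qquad F_0F_0^*\equiv E^h\pmod{p^n\FS},\\
P_0Q_0\equiv1,\quad P_0F_0\phi(Q_0)\equiv1\pmod{p\WW}
\end{gather*}
are equalities over $\bar A$, so they hold after shrinking. Lemma~\ref{LemDescent} yields a basis $\bfm G^{-1}$ with Frobenius matrix $F'\in\GL_d(\FS[1/E])$, and $F'\equiv F_0\bmod p^{2a+1}\FS$. Moreover $P_0\in\GL_d(\WW_A)$, and
\[
H:=P_0F'\phi(P_0)^{-1}=P_0F'\phi(Q_0)\cdot\phi(P_0Q_0)^{-1}\in1+p\Mat_d(\WW).
\]
By Lemma~\ref{LemWitt}(a) there is an invertible $P_1$ with $\phi(P_1)=P_1H$. Then $\phi(P_1P_0)=P_1P_0F'$, so $\bfm G^{-1}$ is a frame.
\end{proof}

Let $D$ be a filtered $(\phi,N)$-module with constant Hodge polygon on a space $X$. Call a morphism $Y\to X$ \emph{framed} if $Y$ is affinoid and the pullback of an effective twist of $D$ has a frame. The choice of the twist does not matter. The \emph{admissible locus} $X^\adm\subset X$ is the union of the images of all framed morphisms.

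\begin{corollary}\label{CorOpen}
The set $X^\adm$ is the union of the images of the smooth framed morphisms. In particular it is open. For every $f\colon X'\to X$ the admissible locus of $f^*D$ is $f^{-1}(X^\adm)$.
\end{corollary}

\begin{proof}
Let $Y=\Spa B\to X$ be framed, with model $B_0$. Covering $Y$ by smaller affinoids we may assume that it maps to an affinoid open $U=\Spa C$. Choose a model $C_0$ and enlarge $B_0$ so that it contains the image of $C_0$. Then there is a surjection $C_0\langle T_1,\dots,T_s\rangle\to B_0$, which embeds $Y$ into a polydisc over $U$. By Theorem~\ref{ThmTube} an open neighborhood $Z$ of $Y$ in this polydisc is framed. The morphism $Z\to X$ is smooth and its image contains that of $Y$.

For the last claim, a framed morphism to $X'$ is also framed over $X$. Conversely, if $Z\to X$ is framed, then $Z\times_XX'$ is covered by affinoids which are framed over $X'$, and its image is the preimage of the image of $Z$.
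\end{proof}

\section{The universal family}

\begin{proposition}\label{PropPeriods}
Let $D$ be an effective filtered $(\phi,N)$-module over $A$ which has a frame. Then $\CE=V_\st(D)$ is a free $A$-module of rank $d$ with a continuous action of $\sG_K$, and the data of Definition~\ref{DefSst} exist over $A$ for $\CE$ and $D$.
\end{proposition}

\begin{proof}
Let $\bfm$ be a frame, with matrices $F,F^*,P$.

\smallskip\noindent
1. We show that $\bfm$ is a basis of $\CM(D)$ on the whole open disc. The module $D=M(D)/uM(D)$ has a basis $\bfd$. Write $\phi(\bfd)=\bfd\,\Phi$ and $\bfd=\bfm\,\Xi$. The matrices $\Xi$ and $\Xi^*=\lambda^h\Xi^{-1}$ have entries in $S_A$ and satisfy
\[
\Xi=F\,\phi(\Xi)\,\Phi^{-1},\qquad\Xi^*=E(0)^{-h}\,\Phi\,\phi(\Xi^*)\,F^* .
\]
If a series converges for $|u|\le r$, its image under $\phi$ converges for $|u|\le r^{1/p}$. As $F$ and $F^*$ converge on the open disc, so do $\Xi$ and $\Xi^*$. Thus $\bfm$ is a basis of $D\otimes\sO_A[1/\lambda]$. Along $\phi^n(E)=0$ the matrix $F\phi(F)\cdots\phi^{n-1}(F)$ is invertible. So there $\bfm$ has the same span as $\phi^n(\bfm)$, namely that of $\phi^n(\Fq)$.

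\smallskip\noindent
2. The matrix $Q=\Ft^hP^{-1}$ satisfies $\phi(Q)=(p/E(0))^hF^*Q$. By Lemma~\ref{LemWitt}(b), applied after multiplying by a power of $p$, both $P$ and $Q$ have entries in $\WW^+_A$. View $\bfm$ in $D\otimes B_{\st,A}$ by \eqref{EqExp} and put
\[
\bfv=\bfm P^{-1}=\Ft^{-h}\bfm Q .
\]
This is a basis of $D\otimes B_{\st,A}$ which is fixed by $\phi$ and killed by $N$. It is also a $B^+_{\dR,A}$-basis of $\Fil^0$, since $\Ft$ is a unit in $B^+_\dR$. By \eqref{EqInv} it is therefore an $A$-basis of $\CE=V_\st(D)$.

\smallskip\noindent
3. By its definition $V_\st(D)$ is stable under $\sG_K$, so $g(\bfv)=\bfv\rho(g)$ with $\rho(g)\in\GL_d(A)$. Write $\bfv=\bfd\,C$ and choose $k$ such that $t^kC$ and $t^kC^{-1}$ have entries in $B^+_{\st,A}$. Then $t^{2k}\rho(g)=t^kC^{-1}\cdot t^kg(C)$ depends continuously on $g$. Multiplication by $t^{2k}$ embeds $A$ topologically into $B^+_{\cris,A}$, so $\rho$ is continuous.

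\smallskip\noindent
4. Let $\mathfrak{M}$ be the $\FS_{A_\red^\circ}$-span of the reduction of $\bfm$. Define the maps in Definition~\ref{DefSst}(a) and (b) by $\bfm\mapsto\bfv P$. They are bijective after inverting $\Ft$, because $PQ=\Ft^h$. They are equivariant, because they are restrictions of the identity of $D\otimes B_{\st,A}$, respectively of $D\otimes B_{\st,A_\red}$.
\end{proof}

Let $\sD^{\ad,\adm}_{\phi,N,\mu}(X)\subset\sD^{\ad}_{\phi,N,\mu}(X)$ be the full subgroupoid of those $D$ for which $X^\adm=X$.

\begin{theorem}\label{ThmMain}
The substack $\sD^{\ad,\adm}_{\phi,N,\mu}\subset\sD^{\ad}_{\phi,N,\mu}$ is open. For every adic space $X$ locally of finite type over $E_\mu$, the functor $D_\st$ is an equivalence from the groupoid of semi-stable families on $X$ with constant Hodge polygon $\mu$ to $\sD^{\ad,\adm}_{\phi,N,\mu}(X)$.

Consequently $\sD^{\ad,\adm}_{\phi,N,\mu}$ carries a semi-stable family $\CE^{\rm univ}$ such that $D_\st(\CE^{\rm univ})$ is the universal filtered $(\phi,N)$-module. For every semi-stable family $\CE$ on $X$ with constant Hodge polygon $\mu$ there are a morphism $f\colon X\to\sD^{\ad,\adm}_{\phi,N,\mu}$ and an isomorphism $\CE\cong f^*\CE^{\rm univ}$, and this pair is unique up to unique isomorphism.
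\end{theorem}

\begin{proof}
By Corollary~\ref{CorOpen}, the pullback of $\sD^{\ad,\adm}_{\phi,N,\mu}$ along any morphism $X\to\sD^{\ad}_{\phi,N,\mu}$ is the open subspace $X^\adm$. So it is an open substack.

Let $\CE$ be semi-stable. In Definition~\ref{DefSst}(b), applied to a twist of $\CE$, we may assume that $\CE$ is free over $A$. A basis of $\mathfrak{M}$ is then a frame over $A_\red$, with $P$ the matrix of the map in (b); it is invertible over $\WW_{A_\red}$ because $\Ft$ is a unit there. The images of the spaces $\Spa A_\red$ cover $X$. Hence $X^\adm=X$ for $D_\st(\CE)$.

Conversely let $D$ satisfy $X^\adm=X$. After a twist it is effective. By Corollary~\ref{CorOpen} it has frames on the members of a smooth covering of $X$. On each of them Proposition~\ref{PropPeriods} gives a family $V_\st(D)$ associated with $D$. By Lemma~\ref{LemAss} these families inherit a descent datum from $D$, so they descend to a vector bundle $\CE$ on $X$ with an action of $\sG_K$. The action is continuous, since for a faithfully flat map of affinoids $U'\to U$ the Banach space $\CE(U)$ is a closed subspace of $\CE(U')$. By Proposition~\ref{PropPeriods} the family $\CE$ is semi-stable, and $D_\st(\CE)=D$.

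We saw after Lemma~\ref{LemAss} that $D_\st$ is fully faithful and commutes with base change. So it is an isomorphism of stacks, and $\CE^{\rm univ}$ is the object corresponding to the identity of $\sD^{\ad,\adm}_{\phi,N,\mu}$.
\end{proof}

Crystalline families are defined as in Definition~\ref{DefSst}, with $N=0$ and with $B^+_{\cris,A}$ in place of $B^+_{\st,A}$. We recover \cite[Corollary 8.16]{HH}.

\begin{corollary}
The restriction of $\CE^{\rm univ}$ to the closed substack $N=0$ is the universal crystalline family with constant Hodge polygon $\mu$.
\end{corollary}

\begin{proof}
By extension of scalars a crystalline family is semi-stable with $N=0$. Conversely, if $N=0$ on $D$, then $\ell$ does not occur in the proof of Proposition~\ref{PropPeriods}.
\end{proof}

\begin{remark}
The universal property determines the open substack, so it is the one constructed in \cite{HH}. That its classical points are exactly the weakly admissible ones is a separate statement, deduced from Kisin's work in \cite[Proposition 6.7 and Corollary 7.12]{HH}. We have neither used nor reproved it.
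\end{remark}

\begin{thebibliography}{EGH}
\bibitem[Bel]{Bel} R.~Bellovin, \emph{$p$-adic Hodge theory in rigid analytic families}, Algebra Number Theory 9 (2015).
\bibitem[BL]{BL} J.~Bergdall, B.~Levin, \emph{Reductions of some two-dimensional crystalline representations via Kisin modules}, Int. Math. Res. Not. (2022).
\bibitem[Ber]{Ber} L.~Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\phi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).
\bibitem[BC]{BC} L.~Berger, P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008).
\bibitem[BG]{BG} S.~Bosch, U.~G\"ortz, \emph{Coherent modules and their descent on relative rigid spaces}, J. reine angew. Math. 495 (1998).
\bibitem[BGR]{BGR} S.~Bosch, U.~G\"untzer, R.~Remmert, \emph{Non-Archimedean analysis}, Springer, 1984.
\bibitem[CL]{CL} X.~Caruso, T.~Liu, \emph{Quasi-semi-stable representations}, Bull. Soc. Math. France 137 (2009).
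\bibitem[Con]{Con} B.~Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier 56 (2006).
\bibitem[EGH]{EGH} M.~Emerton, T.~Gee, E.~Hellmann, \emph{An introduction to the categorical $p$-adic Langlands program}, arXiv:2210.01404.
\bibitem[Fo1]{Fo90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux I}, The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[Fo2]{Fo94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque 223 (1994).
\bibitem[GL]{GL} A.~Genestier, V.~Lafforgue, \emph{Structures de Hodge-Pink pour les $\phi/\FS$-modules de Breuil et Kisin}, Compos. Math. 148 (2012).
\bibitem[HH]{HH} U.~Hartl, E.~Hellmann, \emph{The universal family of semistable $p$-adic Galois representations}, Algebra Number Theory 14 (2020); arXiv:1312.6371.
\bibitem[He1]{He13} E.~Hellmann, \emph{On arithmetic families of filtered $\phi$-modules and crystalline representations}, J. Inst. Math. Jussieu 12 (2013).
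\bibitem[He2]{He16} E.~Hellmann, \emph{Families of $p$-adic Galois representations and $(\phi,\Gamma)$-modules}, Comment. Math. Helv. 91 (2016).
\bibitem[Hu]{Hu} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.
\bibitem[KL]{KL} K.~Kedlaya, R.~Liu, \emph{On families of $(\phi,\Gamma)$-modules}, Algebra Number Theory 4 (2010).
\bibitem[Ki1]{Ki06} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.
\bibitem[Ki2]{Ki08} M.~Kisin, \emph{Potentially semi-stable deformation rings}, J. Amer. Math. Soc. 21 (2008).
\bibitem[Liu]{Liu} T.~Liu, \emph{Torsion $p$-adic Galois representations and a conjecture of Fontaine}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[Mi1]{Mi1} Y.~Mikami, \emph{The $p$-adic monodromy theorem over algebraic-affinoid algebras}, arXiv:2604.12280.
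\bibitem[Mi2]{Mi2} Y.~Mikami, \emph{Geometric properties of the analytic Emerton-Gee stack}, arXiv:2610.38115.
\bibitem[PR]{PR} G.~Pappas, M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, Mosc. Math. J. 9 (2009).
\bibitem[WE]{WE} C.~Wang-Erickson, \emph{Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, Math. Ann. 371 (2018).
\end{thebibliography}
\end{document}
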